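\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Re{\mathop{\mathrm{Re}}}
\def\const{\mathrm{const}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\begin{document}
\title{Which anharmonic oscillators are solvable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

This paper is about the eigenvalues of a family of potentials
$$P_t(z)=z^d+c_{d-2}(t)z^{d-2}+\dots+c_1(t)z,\qquad d\ge 3,$$
as functions of the parameter. The $c_j$ are regular functions on a smooth irreducible affine algebraic curve $C$, for instance polynomials in $t$, and not all of them are constant. Affine changes of $z$ and of the spectral parameter bring any polynomial potential that depends algebraically on a parameter to this form, unless they remove the parameter.

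Put $n=d+2$ and $S_j=\{z:|\arg z-2\pi j/n|<\pi/n\}$. We fix $k$ with $2\le k\le d$ and study the problem
\begin{equation}\label{problem}
-y''+P_t(z)y=\lambda y,\qquad y\to0\ \mbox{ on the bisectors of $S_0$ and $S_k$.}
\end{equation}
For even $d$ and $k=n/2$ this is the usual problem on the real line. By an {\em eigenvalue} we mean an analytic germ $\lambda(t)$ for which (\ref{problem}) has a non-zero solution.

Anharmonic oscillators are commonly said to admit no exact solution, apart from some quasi-exactly solvable ones \cite{Tu,Us}. For these, several eigenvalues are algebraic functions of the parameter, because the differential equation has solutions
\begin{equation}\label{elem}
y=Q\exp T,\qquad Q\mbox{ and }T\mbox{ polynomials in }z.
\end{equation}
We call such solutions {\em elementary}. Eremenko, Gabrielov and Shapiro \cite{EGS} proved that a real even sextic with an elementary eigenfunction belongs to the family of Turbiner and Ushveridze. Differential Galois theory shows that without an elementary solution the equation cannot be integrated by quadratures in $z$, see \cite{AMW}. These results leave open whether an {\em eigenvalue} can have a closed form when its eigenfunction has none. We answer this question for even potentials of all degrees, and find the only way in which the answer can differ for other potentials.

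\stat{Theorem 1}{An eigenvalue of $(\ref{problem})$ which is not an algebraic function of $t$ satisfies no equation
\begin{equation}\label{ade}
F(t,\lambda,\lambda',\dots,\lambda^{(r)})=0,
\end{equation}
where $F$ is a non-zero polynomial in $\lambda,\dots,\lambda^{(r)}$ whose coefficients are meromorphic functions on $C$.}

Functions satisfying (\ref{ade}) with rational coefficients include the elementary, elliptic, hypergeometric and Painlev\'e functions. They also include everything obtained from these by algebraic operations, integration, composition and inversion. So the only closed formulas for eigenvalues are algebraic ones. The next theorem says when they can occur.

\stat{Theorem 2}{Suppose that an eigenvalue $\lambda(t)$ of $(\ref{problem})$ is an algebraic function. Then the equation $-y''+P_ty=\lambda(t)y$ has one of the following properties for all $t$:

\noindent{\rm (a)} it has an elementary solution;

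\noindent{\rm (b)} for every $j$, the solution which decays in $S_j$ also decays in $S_{j+k}$.}

\stat{Corollary 1}{Let the $P_t$ be even, with boundary conditions on the real line. The following properties of an eigenvalue are equivalent:

\noindent{\rm (i)} it satisfies an equation $(\ref{ade})$;

\noindent{\rm (ii)} it is algebraic;

\noindent{\rm (iii)} the equation $-y''+P_ty=\lambda(t)y$ has an elementary solution for all $t$.

\noindent They can hold only if $d\equiv2\pmod 4$. For $d=6$ they hold exactly when
$$P_t=z^6+2b(t)z^4+\big(b(t)^2-2N-3\big)z^2$$
with an integer $N\ge0$, and $\lambda$ is one of the $[N/2]+1$ eigenvalues of Turbiner and Ushveridze.}

Thus, in families, the hypothesis of \cite{EGS} on the eigenfunction can be replaced by the assumption that one eigenvalue satisfies some algebraic differential equation. For $d\ge10$ we do not exclude that the elementary solution in (iii) grows on the real line. The eigenfunction would then be obtained from it by one quadrature.

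\stat{Corollary 2}{For $m\ge2$, no eigenvalue of $-d^2/dz^2+z^2+gz^{2m}$ satisfies an algebraic differential equation over $\mathbb C(g)$. The same is true of its Rayleigh--Schr\"odinger series.}

The closest earlier results concern the Riemann surfaces of eigenvalues, whose study began with Bender and Wu \cite{BW}. Eremenko and Gabrielov \cite{EG,EG2} proved that the eigenvalues of $z^4+tz^2$, and of several other particular families, are infinitely many-valued and hence not algebraic. Branching alone does not exclude (\ref{ade}): the roots of $\tan\lambda=t\lambda$ have infinitely many branch points and satisfy an equation of first order. I know of no earlier result that excludes non-linear equations, even for $z^4+tz^2$.

Alternative (b) cannot be omitted from Theorem 2.

\stat{Theorem 3}{Let $A$ be a monic even polynomial with $A(0)=0$. The potential $A^2+A'+A/z$ has the eigenvalue $0$ on the real line, and the corresponding equation has no elementary solution.}

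For example, $0$ is an eigenvalue of $(z^4+tz^2)^2+5z^3+3tz$ for every $t$.

Theorem 1 is proved in the limit $\lambda\to\infty$, and Theorem 2 in the limit where $t$ tends to a puncture of $C$. In both cases we turn the large parameter around infinity and follow an identity through the Stokes phenomenon. That differential relations pass to the Stokes jumps of a summable series is a principle of \'Ecalle \cite{Ec} and Ramis. The jump formula in Section 4 is due to Voros \cite{Vo} and to Delabaere, Dillinger and Pham \cite{DDP}. We derive it with Fock--Goncharov cross-ratios, as in \cite{GMN}. Section 5 is guided by the picture of a degenerating equation as a map to a tree which may fold at multiple turning points, see \cite{Du}.

\sect{2. Preliminaries}

We use the following facts from \cite{Si}. For each $j$ modulo $n$ there is a solution $y_j$ which decays in $S_j$. It is unique up to a factor, and can be normalized to be entire in $z$ and in the coefficients of $P-\lambda$. The solutions $y_j$ and $y_{j+1}$ are independent. The function $y_j$ has finitely many zeros in each closed subsector of $S_{j-1}\cup\overline{S_j}\cup S_{j+1}$. Hence a solution which decays in every second sector is elementary. Since the Wronskians $W(y_i,y_j)$ are entire, a proportionality which holds on an open piece of an irreducible curve holds on the whole curve.

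The {\em spectral locus} is the curve $W(y_0,y_k)=0$ in $C\times\mathbb C$. Over a relatively compact domain in $C$ it is the disjoint union of a finite branched covering and a sequence of graphs of holomorphic functions which tend to infinity uniformly \cite{Sh}, \cite[Theorem 2]{EG}.

Next we recall the geometry of the flat metric $|R_0(\zeta)|^{1/2}|d\zeta|$, where $R_0$ is a monic polynomial of degree $d$ with at least two distinct zeros \cite{St}. Flat coordinates are the branches of $\xi=\int\sqrt{R_0}\,d\zeta$. At a zero $v$ of order $n_v-2$ the total angle is $n_v\pi$. Two points are joined by a unique geodesic. It is a broken line with corners at zeros, where both angles are at least $\pi$. A straight segment between two zeros, with no zero inside, is called a {\em connection}. There are finitely many connections, and they form a connected graph.

For real $\phi$, a line is {\em $\phi$-horizontal} if $e^{i\phi}d\xi$ is real on it, and {\em $\phi$-vertical} if it is $(\phi+\pi/2)$-horizontal. A {\em $\phi$-ray} is a $\phi$-horizontal half-line with no zero on it, except possibly its origin. Along such a ray $\arg\zeta\to(2\pi p-2\phi)/n$ for some residue $p$ modulo $n$, which we call the {\em end} of the ray. The end does not change under a continuous deformation through rays, during which $\phi$ may vary.

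We call $\phi$ {\em regular} if no connection is $\phi$-horizontal. The other values, the {\em walls}, form a discrete $\pi$-periodic set, and the intervals between them are the {\em chambers}. For regular $\phi$, the $\phi$-rays from the zeros cut the plane into strips and $n$ half-planes. Each boundary line contains one zero, and there is one half-plane between any two consecutive ends.

The $n_v$ horizontal {\em directions} at $v$ are numbered counterclockwise by residues $a$ modulo $n_v$, continuously in $\phi$. So direction $a$ makes the angle $a\pi-\phi$ with a fixed direction at $v$.

\sect{3. Common part of the proofs}

In both proofs a substitution $z=\tau^{2/n}\zeta$ gives
\begin{equation}\label{scaled}
y''=\tau^2R(\zeta)y,
\end{equation}
where $R$ is monic and its coefficients tend to those of $R_0$ as $\tau\to\infty$. We take $\tau$ on the Riemann surface of the logarithm. Statements in a sector $\alpha<\arg\tau<\beta$ are meant for large $|\tau|$, uniformly in each smaller closed sector. The sector is {\em wide} if $\beta-\alpha>\pi$. A quantity $f$ is {\em subexponential} if $\log|f|\le o(|\tau|)$, and {\em small} if $\log|f|\le-c|\tau|$ with $c>0$.

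If $|\arg\tau-\phi|<\pi/2$, a $\phi$-ray with end $p$ goes to infinity in the sector $S_p$ of the $z$-plane. The WKB theorem \cite[Ch.~III]{Fe} then gives the following.

\stat{Lemma 1}{Let a curve free of zeros of $R_0$ consist of a compact arc followed by a $\phi$-ray with end $p$. Let $|\vartheta-\phi|<\pi/2$ and $\Re(e^{i\vartheta}\sqrt{R_0}\,d\zeta)>0$ along the curve. Then, for $\arg\tau$ near $\vartheta$, $R$ near $R_0$ and $\zeta$ near a point of the curve,
$$y_p'/y_p=-\tau\sqrt R-R'/(4R)+O(1/\tau).$$}

In particular, $y_p$ and $y_q$ are independent if the ends $p$ and $q$ are joined by a curve free of zeros on which $\Re(e^{i\vartheta}d\xi)\ne0$. We call such a curve {\em progressive}.

The next statement is a form of Watson's lemma. It is proved in the Appendix.

\stat{Lemma 2}{Let $f\not\equiv0$ be holomorphic and subexponential in a wide sector. Then $\rho^{-1}\log|f(\rho\tau)|\to0$ in $L^1_{\rm loc}$ as $\rho\to+\infty$. Consequently:

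\noindent{\rm (a)} $f$ is not small in any subsector;

\noindent{\rm (b)} if $g$ is holomorphic and $fg$ is subexponential in a subsector, then $g$ is subexponential there;

\noindent{\rm (c)} for finitely many such $f$, almost every ray of the sector contains a sequence $\tau\to\infty$ on which all of them satisfy $\log|f|=o(|\tau|)$.}

For solutions $y,u$ of (\ref{scaled}) put
$$\|y(\zeta)\|^2=|y(\zeta)|^2+|y'(\zeta)/\tau|^2,\qquad
\delta_\zeta(y,u)=\frac{|W(y,u)|}{|\tau|\,\|y(\zeta)\|\,\|u(\zeta)\|}\le1.$$
This is the chordal distance between $y'/(\tau y)$ and $u'/(\tau u)$. We say that $y$ and $u$ are {\em close at $\zeta$} if it is small. By (\ref{scaled}), the gradient of $\log\|y\|$ is $O(|\tau|)$ on compact sets. So an asymptotic formula for $\log\|y\|$ with error $o(|\tau|)$ extends from a region to its closure, zeros included.

We say that $y$ {\em decreases} from $\zeta_1$ to $\zeta_2$ if $\|y(\zeta_2)\|/\|y(\zeta_1)\|$ is small. As the Wronskian is constant,
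\begin{equation}\label{close}
\mbox{two solutions which decrease from $\zeta_1$ to $\zeta_2$ are close at $\zeta_1$.}
\end{equation}

Fix a zero $v$, a direction $a$ and a chamber $I=(\phi_1,\phi_2)$. The rays from $v$ in this direction, for $\phi\in I$, have one end $p$ and sweep out a convex Euclidean wedge. Choose $\xi$ with $\xi(v)=0$ and $e^{i\phi}\xi>0$ on the ray. Normalize $y_p$ to be equal to $e^{-\tau\xi}$ at one interior point of the wedge, and denote it by $y_{v,a}$. By Lemma 1,
\begin{equation}\label{wedge}
\log\|y_{v,a}(\zeta)\|=-\Re\tau\xi(\zeta)+o(|\tau|)
\end{equation}
in the closed wedge. This holds, and $y_{v,a}$ is holomorphic in $\tau$, in the wide sector $\phi_1-\pi/2<\arg\tau<\phi_2+\pi/2$, which we call the {\em sector of $I$}.

\stat{Lemma 3}{{\rm (a)} The solutions $y_{v,a}$ of two chambers are close at $v$ in the common part of their sectors.

\noindent{\rm (b)} Let two solutions be holomorphic in $\tau$ and have norms $e^{o(|\tau|)}$ at $v$ in a wide sector. If they are close at $v$ in a subsector, they are proportional.}

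{\em Proof.} The wedges of adjacent chambers share a boundary segment that starts at $v$. So (a) follows from (\ref{wedge}) and (\ref{close}), applied at each wall between the two chambers. For (b), apply Lemma 2(a) to the Wronskian. \hfill$\Box$

\sect{4. Completion of the proof of Theorem 1}

Here $z=\lambda^{1/d}\zeta$, $\tau=\lambda^{n/(2d)}$ and $R_0=\zeta^d-1$. The branch of $\xi$ with $\xi(0)=0$ satisfies $\xi(v)=v\,\xi(1)$ at the zeros $v$. The zeros are the vertices of a flat regular $d$-gon $\Pi$, and the connections are its sides and diagonals. We call both of them chords.

\medskip
{\em Step 1. Large eigenvalues.} Take a sequence of potentials and eigenvalues for which $\lambda\to\infty$, $R\to R_0$ and $\arg\tau\to\vartheta$. Join two distant points on $\vartheta$-rays with ends $0$ and $k$ by a geodesic. Since $\Pi$ is convex, the geodesic has at most two corners. Its first and last pieces are not $\vartheta$-vertical.

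At a simple zero, any two of the three angles between the vertical directions are adjacent. So a geodesic with no vertical piece can be pushed off the zeros to give a progressive curve. This is impossible because $y_0$ and $y_k$ are proportional. Hence the geodesic contains a vertical chord $vw$, and the $\vartheta$-rays from $v$ and $w$ which make the angle $3\pi/2$ with this chord have ends $0$ and $k$.

The reflection of $\Pi$ that exchanges $v$ and $w$ corresponds in the limit to the reflection of the $z$-plane that exchanges $S_0$ and $S_k$. Its axis $\arg z=\pi k/n$ is horizontal at the origin. Therefore
\begin{equation}\label{direction}
\arg\lambda\to\theta_0:=\pi-2\pi k/n\pmod{2\pi}.
\end{equation}

\medskip
{\em Step 2. Cross-ratios.} Let $t$ vary in a small disc $D$, and let $\phi$ be regular. Draw $\Pi$ in the coordinate $e^{i\phi}\xi$ and order its vertices by height. Two consecutive vertices $x$ (lower) and $x'$ (upper) bound a horizontal strip. Let $r$ and $l$ be the solutions belonging to the right and left ends of this strip. At each of $x,x'$ there is a third ray, which does not bound the strip. Write the solutions belonging to their ends as
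$$u=r+X_x\,l,\qquad u'=r-X_{x'}\,l.$$
The ratio
\begin{equation}\label{cross}
\frac{X_{x'}}{X_x}=-\frac{W(u',r)\,W(u,l)}{W(u',l)\,W(u,r)}
\end{equation}
does not depend on normalizations. So the numbers $X_x$ are defined for all vertices up to a common factor. The bases can be chosen so that passing a vertex $x$ upwards acts by
\begin{equation}\label{pass}
(r,l)\mapsto(r-X_xl,\ l)\qquad\mbox{or}\qquad(r,l)\mapsto(r,\ l-r/X_x),
\end{equation}
according as $x$ lies on the right or on the left side of $\Pi$.

The two ends of each Wronskian in (\ref{cross}) are joined by a horizontal line. Evaluate the Wronskians at points of these four lines, on a loop around the chord $xx'$. Then (\ref{cross}) is expressed through values of logarithmic derivatives and their integrals over arcs of the loop, and Lemma 1 applies to all of them. Multiplying over consecutive strips, we get for any two vertices, in the sector of the chamber,
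\begin{equation}\label{period}
\log(X_{x'}/X_x)=-2\int_{z_x}^{z_{x'}}\sqrt{P_t(z)-\lambda}\,dz+\const+O(1/\tau).
\end{equation}
Here $z_x$ is the zero of $P_t-\lambda$ that corresponds to $x$.

We need more than (\ref{period}). Near a point with $R_0\ne0$, fix a branch of $\sqrt{R_0}$. The functions $y_p'/(\tau y_p)$ given by Lemma 1 for the various $\phi$ are bounded in sectors that cover a neighborhood of infinity in the variable $\lambda^{1/(2d)}$. Their differences are small by (\ref{close}). By the Ramis--Sibuya theorem \cite{Ba} they have a common Gevrey expansion in powers of $\lambda^{-1/(2d)}$, uniformly in $\zeta$ and $t$. It is of the class in which a function with zero expansion is small. Hence $\log(X_{x'}/X_x)$ has such an expansion, with finitely many positive powers. So does every polynomial in $\lambda$ and the derivatives of this function, with coefficients holomorphic in $D$.

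Now return to the vertical chord $vw$ of Step 1, with regular $\phi$ near $\vartheta$ and $\arg\tau$ near $\vartheta$. Say that $v$ is the lower vertex, and normalize $X_v=1$. By (\ref{period}), the transformations (\ref{pass}) at the intermediate vertices differ from the identity by small quantities. The third solutions at $v$ and $w$ are $y_0$ and $y_k$. So at the large eigenvalues
\begin{equation}\label{BS}
X_w/X_v+1\quad\mbox{is small, uniformly for }t\in D.
\end{equation}
From now on $U=\log(X_w/X_v)$. There is one such function $U(t,\lambda)$ for each chamber.

\medskip
{\em Step 3. Crossing a wall.} At a wall, let $xx'$ be a horizontal chord with $x$ on the left. On one side of the wall $x$ is passed first, and on the other side $x'$ is. Start from the same basis $(r,l)$ below the chord, using the half-plane below if the chord is the bottom side. Mark the second order of passing by a tilde, and put $Y=X_{x'}/X_x$. By (\ref{pass}), the two bases above the chord are
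$$\big((1+Y)r-X_{x'}l,\ \ l-r/X_x\big)\quad\mbox{and}\quad
\big(r-\tilde X_{x'}l,\ \ (1+\tilde Y)l-r/\tilde X_x\big).$$
Their members are proportional. It follows that $\tilde Y=Y$, that $X_x$ and $X_{x'}$ are divided by $1+Y$, and that the $X$'s of higher vertices are divided by $(1+Y)^2$. The order of passing is the same for all horizontal chords. So the functions $U^\pm$ of the two chambers satisfy, with suitable branches,
\begin{equation}\label{jump}
G:=U^+-U^-=\pm\sum_i m_i\log(1+Y_i),\qquad m_i\in\{0,1,2\}.
\end{equation}
The sum is over the horizontal chords, and $m_i=1$ for a chord $vx$ with $x\ne w$. If the wall is $\phi_0$ and $\eta=\tau e^{-i\phi_0}$, then
$$Y_i=\exp(-\ell_i\eta+o(|\tau|))$$
in the sectors of both chambers, where $\ell_i$ is twice the length of the chord.

\stat{Proposition 1}{An equation $(\ref{ade})$ with coefficients holomorphic in $D$ is satisfied by only finitely many of the graphs in the spectral locus over $D$.}

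{\em Proof.} Suppose that infinitely many graphs $\lambda_m(t)$ satisfy it. The derivatives of a level curve $\lambda(t)$ of $U$ are polynomials in the derivatives of $U$, divided by powers of $U_\lambda$. Substitute them in $F$ and clear the denominator. This gives a differential polynomial $\Phi[U]$, which vanishes identically if and only if all level curves satisfy (\ref{ade}).

By (\ref{BS}), $U(t,\lambda_m(t))$ differs from a constant by a small quantity. Also $|U_\lambda|\asymp|\tau/\lambda|$. By Cauchy's estimates, the derivatives of $\lambda_m$ differ from those of the level curve by small quantities. Thus $\Phi[U]$ is small at the points $(t,\lambda_m(t))$. Its expansion must then be zero, so it is small in the whole sector, and $\Phi[U]\equiv0$ by Lemma 2(a). Since $G$ is small near $\arg\tau=\phi_0$, the same lemma carries this identity across each wall. So it holds for all chambers.

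We now choose a wall. Let $s$ be the largest index with $c_s$ not constant, so that $1\le s\le d-2$. Shrink $D$ so that $c_s'\ne0$. By (\ref{period}),
\begin{align*}
\partial_\lambda\log(X_x/X_v)&=\big(\alpha(x-v)+o(1)\big)\lambda^{1/d-1/2},\\
\partial_t\log(X_x/X_v)&=\big(\beta c_s'(t)(x^{s+1}-v^{s+1})+o(1)\big)\lambda^{(s+1)/d-1/2},
\end{align*}
with non-zero constants $\alpha,\beta$. The polynomial
$$(w-v)(x^{s+1}-v^{s+1})-(x-v)(w^{s+1}-v^{s+1})$$
has degree $s+1<d$ in $x$, so it does not vanish at some vertex $x$. For this vertex, $X_x/X_v$ is not constant on a generic level curve of $U$. Take a wall at which $vx$ is horizontal, and let $Y_1$ belong to this chord. Replace $F$ by an equation of least order $r$, and of least degree in $\lambda^{(r)}$, which is satisfied by all level curves of $U^-$. Then $r\ge1$, and $\partial F/\partial\lambda^{(r)}\not\equiv0$ on a generic level curve.

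Give $Y_i$ and its derivatives the weight $\ell_i$, and expand (\ref{jump}) as $G=\sum G_L$ according to weight. Let $\Phi_{M,L}[U]$ be the part of weight $L$ in the expansion of $\Phi[U+MG]$, where $U$ has weight $0$. The weights form a discrete set. The function $e^{L\eta}\Phi_{M,L}[U^\pm]$ is subexponential in the sector of the corresponding chamber. We claim that
\begin{equation}\label{allM}
\Phi_{M,L}[U^-]\equiv0\quad\mbox{for all $L$ and all integers }M\ge0.
\end{equation}
This holds for $M=0$. Assume it for $M$. Then $e^{L\eta}\Phi_{M,L}[U^+]$ is small near $\arg\tau=\phi_0$, so it vanishes by Lemma 2(a). Summing over $L$ near this direction, where the series converge, we get
$$0=\Phi[U^++MG]=\Phi[U^-+(M+1)G]=\sum_L\Phi_{M+1,L}[U^-].$$
The first non-zero term of the last sum, multiplied by $e^{L\eta}$, would be small, contrary to Lemma 2(a). This proves (\ref{allM}).

The left side of (\ref{allM}) is a polynomial in $M$. Its linear coefficient is the derivative of $\Phi$ at $U^-$ in the direction $G_L$, so this derivative vanishes. Replacing $U^-$ by $U^-+\epsilon G_L$ moves a level curve by $-\epsilon G_L/U^-_\lambda+O(\epsilon^2)$. Hence, on a generic level curve, all $G_L$ satisfy one linear differential equation of order $r$:
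$$\mathcal LG_L:=\sum_{j=0}^r\frac{\partial F}{\partial\lambda^{(j)}}\,\frac{d^j}{dt^j}\frac{G_L}{U^-_\lambda}=0.$$

Let $L_0$ be a common integer multiple of those $\ell_i$ which are commensurable with $\ell_1$, and put $Z_i=(-Y_i)^{L_0/\ell_i}$ for these $i$. For $h=1,2,\dots$, the function $G_{hL_0}$ is a non-zero constant multiple of $\sum m_i\ell_iZ_i^h$. After equal $Z_i$ are collected, the coefficient of $Z_1^h$ is still positive. Each $\mathcal L(Z_i^h)$ is $Z_i^h$ times a polynomial in $h$. At a generic point the distinct $Z_i$ take distinct non-zero values, and such sequences in $h$ are then linearly independent. So $\mathcal L(Z_1^h)=0$ for all $h$. But $Z_1$ is not constant, and its powers span a space of infinite dimension. This is a contradiction. \hfill$\Box$

\medskip
{\em Proof of Theorem 1.} Let an eigenvalue satisfy (\ref{ade}), and let $\Lambda$ be the irreducible component of the spectral locus which contains it. All branches of $\Lambda$ satisfy (\ref{ade}). By Proposition 1 and the description of the locus in Section 2, $\Lambda$ is a finite branched covering of $C$.

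Near a puncture of $C$ take a local parameter $t\to\infty$. For a large constant $a$, the inequality $|\lambda|\ge|t|^a$ forces $R\to R_0$. So by (\ref{direction}) all eigenvalues satisfy
$$|\lambda|\le2\Re(e^{-i\theta_0}\lambda)+3|t|^a$$
for large $|t|$. The sum of $e^{-i\theta_0}\lambda$ over the sheets of $\Lambda$ is holomorphic, and its real part is at least $-O(|t|^a)$. So it has at most a pole at the puncture. The same inequality now bounds every sheet by a power of $|t|$. The symmetric functions of the sheets are therefore rational on $C$, and $\Lambda$ is algebraic. \hfill$\Box$

\sect{5. Completion of the proof of Theorem 2}

On the compact Riemann surface of $\lambda$ over $C$, choose a point where some $c_j$ has a pole, and a local parameter $t\to\infty$ there. Put $c_0=-\lambda$, and let $\nu>0$ be the largest of the numbers (order of the pole of $c_j$)$/(d-j)$. After replacing $t$ by a root of it, we may assume that $\nu$ is an even integer. The substitution $z=t^\nu\zeta$ gives (\ref{scaled}) with $\tau=t^{\nu n/2}$ and $R_0\ne\zeta^d$. As $R_0$ has no term of degree $d-1$, it has at least two distinct zeros.

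We say that ends $p$ and $q$ have the same {\em color} if $y_p$ and $y_q$ are proportional for all $t$. So $0$ and $k$ have the same color. In each chamber, a direction at a zero receives the color of the end of its ray. The direction is {\em stable} if this color is the same in all chambers.

Suppose that directions $a$ and $b$ at $v$ have the same color in one chamber. By Lemma 3(a), the solutions $y_{v,a}$ and $y_{v,b}$ of an adjacent chamber are close at $v$ in a subsector. By Lemma 3(b) they are proportional. So $a$ and $b$ have equal colors in every chamber, and we call them {\em glued}. A direction glued to a stable one is stable.

\stat{Lemma 4}{Directions $a$ and $a+1$ are never glued. There is no zero at which $a$ is glued to $a+2$ for every $a$.}

{\em Proof.} The ends of $a$ and $a+1$ are joined by a horizontal line, which proves the first statement. It also proves the second when $n_v$ is odd. If $n_v$ is even, suppose that the even directions give one solution $y$ and the odd ones give one solution $u$. Fix $\arg\tau$ in a chamber. Through each point of a small circle around $v$ there passes, for some $\phi$ near $\arg\tau$, a horizontal line whose ends are those of two consecutive directions. By Lemma 1,
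$$W(y,u)=2\tau\sqrt{R_0}\,y\,u\,(1+o(1))$$
on the circle, with a holomorphic branch of $\sqrt{R_0}$. The right side has positive winding number and the left side is constant, a contradiction. \hfill$\Box$

\medskip
The main point of the proof is that a change of color forces further gluing.

\stat{Lemma 5}{If $a$ and $b$ are glued at $v$ and are not stable, then $a+1$ is glued to $b+1$, and $a-1$ is glued to $b-1$.}

{\em Proof.} To simplify notation, let the color change at the wall $\phi=0$. Choose $\xi$ near $v$ so that direction $a$ is $\arg\xi=-\phi$. Let $y_+$ and $y_-$ be the solutions of direction $a$ in the chambers to the right and to the left of $0$. They are not proportional. We normalize $y_+$ as in (\ref{wedge}), and $y_-$ as follows.

Let $\zeta_1$ be the point with $\arg\xi=\pi/2$ at a small fixed distance from $v$. The $0$-ray from any point of the segment $(v,\zeta_1]$, in the direction of increasing $\Re\xi$, enters the wedge of $y_-$ without meeting a zero and stays there. So it has the end of $y_-$. The same is true of the $\phi$-rays from $\zeta_1$ with $|\phi|<\epsilon$, for some $\epsilon>0$. We take $\epsilon$ less than the length of any chamber, and put $y_-(\zeta_1)=e^{-\tau\xi(\zeta_1)}$. By Lemma 1, $y_-$ is holomorphic in $\tau$ for $|\arg\tau|<\pi/2+\epsilon$, and there
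\begin{equation}\label{z1}
\log\|y_-(\zeta_1)\|=-\Re\tau\xi(\zeta_1)+o(|\tau|).
\end{equation}
For $|\arg\tau|<\pi/2$ we also have $\|y_-(v)\|=e^{o(|\tau|)}$. So $W(y_+,y_-)$ is small in this narrower sector, by Lemma 3(a).

The same construction for $b$ gives a point $\zeta_2$ and a solution $Ky_-$. The function $\log|K|$ is harmonic and $O(|\tau|)$ for $|\arg\tau|<\pi/2+\epsilon$. Comparing norms at $v$, we see that it is $o(|\tau|)$ for $|\arg\tau|<\pi/2$. Every limit of $\rho^{-1}\log|K(\rho\tau)|$ is thus a harmonic function that vanishes on an open set. Hence $\log|K|=o(|\tau|)$ in the larger sector, and $y_-$ satisfies the analog of (\ref{z1}) at $\zeta_2$.

Let $u_1=y_{v,a+1}$ and $u_2=y_{v,b+1}$, for the chamber containing the values slightly greater than $\pi/2$. Their closed wedges contain $\zeta_1$ and $\zeta_2$, and there the coordinate used in (\ref{wedge}) is opposite in sign to that in (\ref{z1}). Evaluating at $\zeta_j$, we find that $W(u_j,y_-)$ is subexponential for $0<\arg\tau<\pi/2+\epsilon$. Evaluating at $v$, we find the same for $W(u_j,y_+)$. So
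$$W(u_1,u_2)\,W(y_+,y_-)=W(u_1,y_+)W(u_2,y_-)-W(u_1,y_-)W(u_2,y_+)$$
is subexponential in this sector.

The function $W(u_1,u_2)$ is subexponential in a wide sector. If it were not identically zero, Lemma 2(b) would make $W(y_+,y_-)$ subexponential for $0<\arg\tau<\pi/2+\epsilon$. It would then be subexponential in the wide sector $-\pi/2<\arg\tau<\pi/2+\epsilon$ and small in a subsector, contrary to Lemma 2(a). So $a+1$ and $b+1$ are glued. The other statement follows by reversing the orientation. \hfill$\Box$

\stat{Lemma 6}{Let $a$ be stable at $v$. Suppose that at a wall $\phi_0$ it points along a connection to $w$, and that direction $b$ at $w$ points back to $v$. Then $b-1$ and $b+1$ are glued, and in the chambers next to $\phi_0$ they have the color of $a$.}

{\em Proof.} The point $w$ lies on the boundary of both wedges of $a$ adjacent to $\phi_0$. For $\phi$ on one side of $\phi_0$, the ray $b+1$ from $w$ lies in the corresponding wedge. For $\phi$ on the other side, the ray $b-1$ does. These two rays therefore have the color of $a$. By Lemma 3(a), the solutions $y_{w,b\pm1}$ of one chamber are close at $w$ in a subsector, and Lemma 3(b) applies. \hfill$\Box$

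\stat{Proposition 2}{If some direction is stable, there is an elementary solution.}

{\em Proof.} A {\em chain} of length $h\ge1$ at a zero is a progression of integers $a,a+2,\dots,a+2h-2$ whose directions are glued to each other. By assumption there is a stable chain.

Take a stable chain of length $h$ at $v$, and a connection $vw$. The directions of the chain point to $w$ at the walls $\phi_0,\phi_0+2\pi,\dots$, and the directions pointing back are then $b,b+2,\dots$. So Lemma 6 gives a chain of length $h+1$ at $w$. If it is not stable, Lemma 5 gives a chain of length $h+2$ and of the opposite parity, and so on. By Lemma 4 this process must stop, at a stable chain.

Hence there are arbitrarily long stable chains. At some zero, then, $n_v$ is even and all directions of one parity are glued. Such a full class is always stable, by Lemmas 4 and 5. By Lemma 6, every zero connected to this one has a full class of the same color. Therefore all zeros do.

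Any two consecutive ends belong to consecutive directions at some zero, so one of them has this color. The corresponding solution decays in every second sector. \hfill$\Box$

\stat{Proposition 3}{If no direction is stable, then $j$ and $j+k$ have the same color for every $j$.}

{\em Proof.} By Lemma 5, gluing at $v$ is invariant under $a\mapsto a+1$. So $a$ and $b$ are glued exactly when $a\equiv b$ modulo some divisor $m_v$ of $n_v$.

\medskip
{\em Step 1. Symmetries.} Let $M(\zeta,\zeta')$ be the matrix that takes the vector $(y,y'/\tau)$ at $\zeta$ to its value at $\zeta'$. It is holomorphic and single-valued in $t$, its determinant is $1$, and $\log\|M\|=O(|\tau|)$ locally uniformly. Let $\Omega$ be the complement of the zeros of $R_0$. Consider germs of holomorphic maps $\sigma$ from $\Omega$ to $\Omega$ that preserve $R_0\,d\zeta^2$. We call $\sigma$ a {\em symmetry} if
$$\log\|M(\zeta,\sigma\zeta)\|=o(|\tau|),\qquad t\to\infty,$$
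for each $\zeta$, uniformly in $\arg t$. Then $\|y(\sigma\zeta)\|=e^{o(|\tau|)}\|y(\zeta)\|$ for all solutions. Inverses and compositions of symmetries are symmetries.

An analytic continuation of a symmetry is a symmetry. Indeed, write $M(\zeta,\sigma\zeta)=\sum M_j(\zeta)t^j$. The functions
$$\frac1j\log\|M_j(\zeta)\|+\frac{2}{\nu n}\log j,\qquad j\ge1,$$
are subharmonic and locally uniformly bounded above. By the formula for the type in terms of Laurent coefficients, $\sigma$ is a symmetry exactly when they tend to $-\infty$. If this happens on an open set, it happens on the whole connected domain of continuation \cite[Theorem 4.1.9]{Ho}.

The rotation about $v$ by the flat angle $m_v\pi$ is a symmetry. To see this, take $\zeta$ near $v$, and a regular $\phi$ near $\arg\tau$ for which $\zeta$ lies between two directions $a$ and $a+1$. By Lemma 1, the solutions $y_{v,a}$ and $y_{v,a+1}$ have at $\zeta$ the norms $\exp(\mp\Re\tau\xi+o(|\tau|))$, and their distance $\delta_\zeta$ is bounded away from $0$. Up to factors $e^{o(|\tau|)}$ they coincide with $y_{v,a+m_v}$ and $y_{v,a+1+m_v}$. So the same estimates hold at the rotated point, and the matrix $M$ is subexponential. Finitely many sectors cover all values of $\arg t$.

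\medskip
{\em Step 2. A symmetry continues along every path in $\Omega$.} The metric is complete, so the only possible obstacle is that $\sigma\zeta$ tends to a zero $w$ as $\zeta$ tends to a point of $\Omega$. Continuation around this point then composes $\sigma$ with the rotation about $w$ by $2\pi$. So this rotation is a symmetry, and $y_{w,b}$ decreases along the ray $b+2$ as well as along the ray $b$. By (\ref{close}) and Lemma 3(b), $b$ is glued to $b+2$ for every $b$. This contradicts Lemma 4.

\medskip
{\em Step 3. Congruent ends.} By Lemma 2(c) we can fix $\phi$, with $\phi$ and $\phi+\pi/2$ regular, and a sequence $\tau\to\infty$ with $\arg\tau=\phi$, on which
\begin{equation}\label{far}
\delta_v(y_{v,a},y_{v,b})=e^{o(|\tau|)}\quad\mbox{whenever $a$ and $b$ are not glued.}
\end{equation}
The vertical rays from the zeros cut the plane into strips and half-planes $H_p$, one half-plane for each end $p$. By Step 2, a symmetry maps vertical strips onto vertical strips, and half-planes of either kind onto half-planes of the same kind. Call $p$ and $q$ {\em congruent} if a symmetry maps $H_p$ onto $H_q$. This is an equivalence relation.

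Congruent ends have the same color. Indeed, the symmetry shows that the normalized $y_p$ satisfies the estimate (\ref{wedge}) of $y_q$ along the ray from the zero on $\partial H_q$, in the whole sector of the chamber. Then (\ref{close}) and Lemma 3(b) apply.

If $p$ and $q$ are congruent, so are $p+1$ and $q+1$. Indeed, the horizontal half-plane between $p$ and $p+1$ meets both $H_p$ and $H_{p+1}$ in quadrants. The continued symmetry preserves orientation, so it maps this half-plane onto the one between $q$ and $q+1$, and then maps $H_{p+1}$ onto $H_{q+1}$.

\medskip
{\em Step 4.} It remains to prove that $0$ and $k$ are congruent. Form a tree whose vertices are the zeros and the ends, and whose edges are the vertical strips and half-planes. The edges at a zero correspond to its horizontal directions. Among the ends congruent to $0$, choose the end $p$ nearest to $k$ in this tree, and suppose that $p\ne k$.

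At no zero $v$ of the path from $p$ to $k$ are its two directions glued. Otherwise a rotation from Step 1 takes the edge leading towards $p$ to the edge leading towards $k$. Continue this rotation along the part of the path from $v$ to $p$, going around the zeros. The image is a walk of the same length from $v$ to an end congruent to $p$. Its first edge leads towards $k$, so this end is nearer to $k$ than $p$ is, a contradiction.

We claim that at each zero $v$ of the path, on our sequence of $\tau$, the solution $y_p$ is close to $y_{v,a}$, where $a$ is the direction towards $p$. At the first zero they are proportional. Suppose that the claim holds at $v$. Let the path leave $v$ in the direction $b$ and cross a strip to $w$, and let $a'$ be the direction at $w$ that leads back. The strip contains the connection $vw$. By (\ref{wedge}) and Lemma 3(a), there is a solution $u$ which decreases from $v$ to $w$ and is close to $y_{v,b}$ at $v$. Likewise there is a solution $u'$ which decreases from $w$ to $v$ and is close to $y_{w,a'}$ at $w$.

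By (\ref{far}) and the triangle inequality, $\delta_v(y_p,u)=e^{o(|\tau|)}$. The Wronskian is constant and $\delta_w(y_p,u)\le1$, so $y_p$ decreases from $w$ to $v$. By (\ref{close}) it is close to $u'$ at $w$. This proves the claim.

At the last zero of the path, $y_{v,b}$ is a multiple of $y_k$. The claim and (\ref{far}) show that $y_p$ and $y_k$ are independent. But $p$ has the color of $0$, which is the color of $k$. Hence $p=k$. \hfill$\Box$

\medskip
Propositions 2 and 3 prove Theorem 2.

\sect{6. Theorem 3}

The system
$$u_1'=zA\,u_2,\qquad u_2'=(A/z)\,u_1$$
has odd polynomial coefficients, so all its solutions are even entire functions. Put $y=u_1+zu_2$. Then $y'=Ay+u_2$ and $u_2'=(A/z)y-Au_2$, which gives
$$y''=(A^2+A'+A/z)\,y.$$
Every solution of this equation arises in this way, with $u_2=y'-Ay$ and $u_1=y-zu_2$. If $y$ decays in some $S_j$, then $y$ and $y'$ decay there exponentially. So do $u_1$, $u_2$ and $y(-z)=u_1(z)-zu_2(z)$. Thus $0$ is an eigenvalue on the real line, and alternative (b) holds.

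Let $m=\deg A$. An elementary solution would have $T'=\pm A$ and
$$Q''\pm(2AQ'+A'Q)=(A'+A/z)Q.$$
The leading coefficients give $\pm(2\deg Q+m)=m+1$. This is impossible, since $m$ is even. \hfill$\Box$

\sect{7. Even potentials}

{\em Proof of Corollary 1.} Properties (i) and (ii) are equivalent by Theorem 1.

In an elementary solution, $\pm T'$ is the polynomial part of $\sqrt{P_t}$, and $\deg Q$ is determined by $P_t$ and the sign. The polynomial $Q$ is an eigenvector of a linear operator, with eigenvalue $\lambda$, and its degree is given. This is an algebraic condition on $(t,\lambda)$, and it allows finitely many $\lambda$ for each $t$. So (iii) implies (ii).

An equation cannot have two independent elementary solutions. With the same $T$ they would decay in the same sector. With opposite $T$ their Wronskian would be a polynomial of positive degree.

Now assume (ii). In case (b) of Theorem 2, $y_j(-z)$ is proportional to $y_j(z)$, so each $y_j$ is even or odd. Consecutive $y_j$ are independent, so their parities alternate. Then $y_0$ and $y_1$ are both elementary, which is impossible. This proves (iii). By uniqueness the elementary solution is even or odd. Hence $T$ is even, and $d\equiv2\pmod4$.

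Let $d=6$ and $P_t=z^6+2bz^4+c_2z^2$. Substitution of (\ref{elem}) gives
$$T=\pm(z^4/4+bz^2/2),\qquad c_2=b^2\pm(2N+3),\qquad N=\deg Q.$$
The number $\lambda$ is an eigenvalue of a matrix of size $[N/2]+1$ whose entries are affine functions of $b$. With the lower sign the solution decays on the real line, and we obtain the potentials and eigenvalues of Turbiner and Ushveridze.

It remains to exclude the upper sign. The function $b$ is not constant, and $\lambda=O(b)$ at a pole of $b$. In Section 5 we then have $R_0=\zeta^2(\zeta^2+\beta)^2$ with $\beta\ne0$. Take a regular $\phi$ near a value of $\arg\tau$ at which $b$ is asymptotically positive. Two opposite rays from the zero $\zeta=0$ have ends $0$ and $4$, so they are glued. Along the other two rays $\Re T\to-\infty$, so both have the color of the elementary solution. This contradicts Lemma 4. \hfill$\Box$

\medskip
{\em Proof of Corollary 2.} The eigenvalue equals $g^{1/(m+1)}\lambda(g^{-2/(m+1)})$, where $\lambda(t)$ is an eigenvalue of $z^{2m}+tz^2$. This family does not have property (iii). For even $m$ the degree is divisible by $4$. For $m=3$ we would need $t=\pm(2N+3)$. For odd $m\ge5$ the coefficient of $z^{m-1}$ would have to be $\pm(2N+m)\ne0$. So the first statement follows from Corollary 1.

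The Rayleigh--Schr\"odinger series is summable to the eigenvalue by the generalized Borel method \cite{GGS}. Summation commutes with products and derivatives \cite{Ba}, so an equation for the series would hold for the eigenvalue. \hfill$\Box$

\sect{Appendix. Proof of Lemma 2}

The functions $h_\rho(\tau)=\rho^{-1}\log|f(\rho\tau)|$ are subharmonic, and $\limsup h_\rho\le0$ locally uniformly. Suppose that they do not tend to $0$ in $L^1_{\rm loc}$. By \cite[Theorem 4.1.9]{Ho}, a sequence of them tends either to $-\infty$ locally uniformly, or in $L^1_{\rm loc}$ to a subharmonic function $h\le0$, $h\not\equiv0$. In the second case $h<0$ everywhere by the maximum principle.

After a rotation, our sector contains $|\arg\tau|\le\pi/(2\kappa)$ with some $\kappa<1$. In both cases the cited theorem gives $c>0$ such that $\log|f|\le-c\rho$ on the arc $|\tau|=\rho$ of this closed sector, for a sequence $\rho\to\infty$.

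Fix a large $\rho_0$ and a point $\tau_0$ of the region $\rho_0<|\tau|<\rho$, $|\arg\tau|<\pi/(2\kappa)$. The harmonic measure at $\tau_0$ of the outer arc is at least $c'\rho^{-\kappa}$. That of the part of the boundary where $|\tau|\ge x$ is $O(x^{-\kappa})$. Summing over dyadic pieces of the sides, we obtain
$$\log|f(\tau_0)|\le-cc'\rho^{1-\kappa}+o(\rho^{1-\kappa})\to-\infty.$$
So $f\equiv0$, a contradiction.

Statement (a) follows at once. For (b), apply the sub-mean value inequality to $\log|g|=\log|fg|-\log|f|$ on discs of radius proportional to $|\tau|$. For (c), pass to a sequence of $\rho$ along which the convergence holds almost everywhere. \hfill$\Box$

\end{document}
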